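\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Bis}{\operatorname{Bisec}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}
\title[Complex product manifolds]{Optimal curvature decay and holomorphic pinching on complex product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tam and Yu proved that a product of complex manifolds has no complete K\"ahler metric with Ricci curvature bounded below and sectional curvature at most $-B(1+r^2)^{-\delta}$ when $\delta<\frac12$, and asked whether $\frac12$ is the optimal power. We show that the optimal power is $1$. If the decay condition is imposed only on the bisectional curvature, we show that $\frac12$ is optimal, even among metrics of bounded nonpositive sectional curvature. Finally we prove that negative holomorphic sectional curvature of a complete K\"ahler metric on a product of $k$ factors is {\it at best $\frac1k$-pinched}, with equality only for products of complex hyperbolic metrics.
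\end{abstract}

\maketitle

\section{Introduction}

The main purpose of this paper is to determine how fast the negative curvature of a complete K\"ahler metric must decay when the underlying complex manifold is a product. The metric is not assumed to respect the product structure. All manifolds are connected and of positive dimension, and $r$ is the distance from a fixed point $o$. We write $K$, $\Bis$ and $H$ for the sectional, bisectional and holomorphic sectional curvatures.

P. Yang \cite{Yang} showed that the polydisc of dimension at least two has no complete K\"ahler metric whose bisectional curvature lies between two negative constants. Seshadri \cite{Ses} excluded complete K\"ahler metrics with $K\le -1$ and Ricci curvature bounded below on all products. Seshadri and Zheng \cite{SZ} then extended Yang's theorem to all products (see \cite{Tos, FTY} for almost Hermitian versions). Decaying curvature was treated by Tam and Yu \cite[Theorem 1.3]{TY}, who proved that {\it a product has no complete K\"ahler metric with
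\begin{equation}\label{eq:TY}
K\le 0,\qquad \Ric\ge -A(1+r^2)^{\gamma},\qquad \Bis\le -B(1+r^2)^{-\delta},
\end{equation}
where $A,B,\delta>0$, $\gamma\ge0$ and $\gamma+2\delta<1$.} In particular, if the Ricci curvature is bounded below, then $K\le -B(1+r^2)^{-\delta}$ is impossible for $\delta<\frac12$. In \cite[Remark 3.1]{TY} they asked {\it whether $\frac12$ is the optimal power} in this last statement. They noted that, by an example of Seshadri, the optimal power lies in $[\frac12,1]$. Our first result settles the question.

\begin{theorem}\label{thm:decay}
Let $A,r_0>0$, $\gamma\ge 0$ and $\alpha>2+\gamma$. A product $X\times Y$ of complex manifolds has no complete K\"ahler metric with
\begin{equation}\label{eq:hyp}
\Ric\ge -A(1+r^2)^{\gamma},\qquad K\le -\frac{\alpha(\alpha-1)}{(r+r_0)^2}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:power}
(i) Let $A,B>0$, $\gamma\ge0$ and $0\le\delta<1$. A product of complex manifolds has no complete K\"ahler metric with $\Ric\ge -A(1+r^2)^\gamma$ and $K\le -B(1+r^2)^{-\delta}$.

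(ii) For every $\delta>1$, the product $\mathbb C\times\mathbb C$ has a complete K\"ahler metric of bounded curvature with $K\le -B(1+r^2)^{-\delta}$ for some $B>0$.
\end{corollary}

Thus the optimal power is $1$, and it does not depend on $\gamma$. Part (ii) goes back to \cite{Ses}; we check the rate in the Appendix. At the critical power $\delta=1$, Theorem \ref{thm:decay} covers $B>(\gamma+1)(\gamma+2)$. We do not decide the case of smaller $B$, nor whether the lower bound on the Ricci curvature can be dropped. For bisectional curvature some lower bound is needed, since Broder and Gaussier \cite{BG} recently found complete K\"ahler metrics with $\Bis\le-1$ on the polydisc.

The proof in \cite{TY} applies a maximum principle along one factor, and takes its strict negativity from the bisectional curvature alone. Our second result shows that no argument based on \eqref{eq:TY} can pass the power $\frac12$.

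\begin{theorem}\label{thm:example}
Let $\mu:[0,\infty)\to(0,\infty)$ be nonincreasing and integrable. Then the bidisc has a complete K\"ahler metric such that, for some $c,C>0$,
$$
-C\le K\le 0,\qquad \Bis\le -c\,\mu(r).
$$
In particular, \eqref{eq:TY} can be satisfied on the bidisc with $\gamma=0$ and any $\delta>\frac12$.
\end{theorem}

Our proof of Theorem \ref{thm:decay} is closer to that of \cite{Ses}, where the Schwarz lemma is played against the large scale geometry of negative curvature. With decaying curvature the Schwarz lemma no longer gives a bi-Lipschitz comparison with a product metric. We obtain instead a comparison, with polynomial distortion, to a product of two Finsler metrics. We then use the familiar fact that geodesics in a product diverge only linearly (cf. \cite{Ger} for the notion of divergence).

Holomorphic sectional curvature behaves differently, since it can be negatively pinched on a product. For instance, a product of $k$ metrics with $H\equiv-1$ has $-1\le H\le-\frac1k$. If $-1\le H\le -\kappa$ with $\kappa>\frac12$, then by polarization the bisectional curvature is negatively pinched. Hence \cite{SZ} gives $\kappa\le\frac12$ on any product. We find the sharp bound for every number of factors, together with the case of equality.

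\begin{theorem}\label{thm:pinch}
Let $g$ be a complete K\"ahler metric on a product $X_1\times\cdots\times X_k$ of complex manifolds, with $-1\le H\le-\kappa<0$. Then $\kappa\le\frac1k$. If $\kappa=\frac1k$, then $g$ is a product of complete metrics on the $X_i$, each of constant holomorphic sectional curvature $-1$.
\end{theorem}

No compactness or group action is assumed. The theorem is a consequence of the following Schwarz lemma.

\begin{theorem}\label{thm:schwarz}
Let $M_1,\dots,M_k$ be complete K\"ahler manifolds with $H\ge-1$ and with sectional curvature bounded below. Let $N$ be a K\"ahler manifold with $H\le-\kappa<0$. Then every holomorphic map $F:M_1\times\cdots\times M_k\to N$ satisfies
$$
|dF(w_1,\dots,w_k)|^2\le\frac1\kappa\,\max_{1\le i\le k}|w_i|^2 .
$$
\end{theorem}

For $k=1$ this is contained in the Schwarz lemmas of Chen--Cheng--Lu \cite{CCL} and Ni \cite[Theorem 1.4]{Ni}. Applied to the product metric, those results give $\sum|w_i|^2$ in place of the maximum, which is too weak for Theorem \ref{thm:pinch}. In Corollary \ref{cor:bsd} we record the analogue of Theorem \ref{thm:pinch} for irreducible bounded symmetric domains.

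\section{A gradient estimate for holomorphic self-maps}

For a smooth function $u$ on a K\"ahler manifold and a real tangent vector $v$, put
$$
\mathcal Lu(v)=\Hess u(v,v)+\Hess u(Jv,Jv).
$$
This is a positive multiple of the Levi form, so $u$ is plurisubharmonic exactly when $\mathcal Lu\ge0$.

In this section $(M,g)$ is a complete {\it simply connected} K\"ahler manifold satisfying \eqref{eq:hyp}. Constants $c,C>0$ depend only on $A,r_0,\gamma,\alpha$. The function
$$
f(t)=\frac{(1+t)^\alpha-(1+t)^{1-\alpha}}{2\alpha-1}
$$
solves $f''=\alpha(\alpha-1)(1+t)^{-2}f$ with $f(0)=0$ and $f'(0)=1$. Set $\psi(t)=-\int_t^\infty d\tau/f(\tau)$. Then $\psi<0$, and for some constant $c_\alpha$,
\begin{equation}\label{eq:psi}
\psi(t)=\log t+c_\alpha+o(1)\qquad\text{as } t\to0 .
\end{equation}
We start with a construction of the type used by Greene and Wu \cite{GW}.

\begin{lemma}\label{lem:psh}
Let $q\in M$ and $b=r(q)+r_0$. Then $u_q=\psi\big(d(q,\cdot)/b\big)$ is plurisubharmonic on $M\setminus\{q\}$.
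\end{lemma}

\begin{proof}
Let $\sigma=d(q,\cdot)$. Since $r+r_0\le\sigma+b$, we have $K\le-\alpha(\alpha-1)(\sigma+b)^{-2}$. With $f$ and $f'$ evaluated at $\sigma/b$, the Hessian comparison theorem gives
$$
\Hess\sigma\ge\frac{f'}{bf}\,(g-d\sigma\otimes d\sigma).
$$
As $\psi'=1/f$ and $\psi''=-f'/f^2$, it follows that
$$
\mathcal Lu_q(v)\ge\frac{2f'}{b^2f^2}\left(|v|^2-d\sigma(v)^2-d\sigma(Jv)^2\right)\ge0 .\qedhere
$$
\end{proof}

The next proof compares Levi forms in the radial direction only, as in the three circle theorem of Liu \cite{Liu} (see also \cite{Roy}).

\begin{lemma}\label{lem:grad}
For every holomorphic map $F:M\to M$ and every $v\in T_pM$,
\begin{equation}\label{eq:grad}
\frac{|dF(v)|}{r(F(p))+r_0}\le C\,(1+r(p))^\gamma\,|v| .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\lambda=C(1+r(p))^\gamma\ge1$ so that $\Ric\ge-\lambda^2$ on $B(p,1)$. Since $K\le0$, we also have $K\ge-\lambda^2$ there. Let $s=d(p,\cdot)$ and $\nu=\nabla s$. On $\{0<s\le1/\lambda\}$ put
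$$
G=\log\frac{\tanh(\lambda s/2)}{\tanh(1/2)}\le0 .
$$
We have $dG/ds=\lambda/\sinh(\lambda s)$ and $\Hess s(J\nu,J\nu)\le\lambda\coth(\lambda s)$. Hence $\mathcal LG(\nu)\le0$. For $0<\epsilon<\frac12$, the function $G_\epsilon=(1-\epsilon)G+\epsilon(1-e^G)$ therefore satisfies
$$
\mathcal LG_\epsilon(\nu)=(1-\epsilon-\epsilon e^G)\,\mathcal LG(\nu)-\epsilon e^G\,dG(\nu)^2<0 .
$$

Let $q=F(p)$ and $U=u_q\circ F-G_\epsilon$, where $u_q(q)=-\infty$. The function $U$ is upper semicontinuous, and it is negative on $\{s=1/\lambda\}$. By \eqref{eq:psi}, $U\le\epsilon\log s+O(1)$ as $s\to0$. If $U$ were positive somewhere, it would attain a positive maximum at a point with $0<s<1/\lambda$. At that point $F\ne q$, so $U$ is smooth there, and $\mathcal LU(\nu)>0$ by Lemma \ref{lem:psh}. This is impossible at a maximum. Thus $U\le0$, and letting $\epsilon\to0$ we get $u_q\circ F\le G$.

We may assume that $|v|=1$ and $dF(v)\ne0$. Evaluate the last inequality at $\exp_p(sv)$, subtract $\log s$, and let $s\to0$. The result is
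$$
\log\frac{|dF(v)|}{r(q)+r_0}+c_\alpha\le\log\frac{\lambda}{2\tanh(1/2)},
$$
which is \eqref{eq:grad}.
\end{proof}

\section{Proof of Theorem \ref{thm:decay} and Corollary \ref{cor:power}}

Suppose that $M=X\times Y$ has a complete K\"ahler metric $g$ satisfying \eqref{eq:hyp}. The universal cover is again a product, and the covering map does not increase distances. So \eqref{eq:hyp} holds on the cover with respect to its own distance function, and we may assume that $M$ is simply connected. Then $r^2$ is strictly plurisubharmonic, so $X$ and $Y$ are noncompact. Write $o=(x_0,y_0)$ and $h=(r+r_0)^{-2}g$.

For $v\in T_xX$ and $v'\in T_yY$ define
$$
m_X(v)=\sup_{y'\in Y}|(v,0)|_{h,(x,y')},\qquad m_Y(v')=\sup_{x'\in X}|(0,v')|_{h,(x',y)} .
$$
Apply Lemma \ref{lem:grad} to the maps $(x,y)\mapsto(x,y')$ and $(x,y)\mapsto(x',y)$. The constant in \eqref{eq:grad} does not depend on the map. Together with the triangle inequality this gives, for every $w=(v,v')\in T_pM$,
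\begin{equation}\label{eq:compare}
|w|_h\le m_X(v)+m_Y(v')\le C(1+r(p))^\gamma\,|w|_g .
\end{equation}
In particular $m_X$ and $m_Y$ are locally bounded. They are also lower semicontinuous, so they assign finite lengths to piecewise smooth curves. Let $\rho_X(x)$ be the infimum of the $m_X$-lengths of curves from $x_0$ to $x$. Define $\rho_Y$ in the same way, and put $\rho(x,y)=\max\{\rho_X(x),\rho_Y(y)\}$. These functions are locally Lipschitz, and
\begin{equation}\label{eq:rho}
\tfrac12\log(1+r/r_0)\le\rho\le C(1+r)^{1+\gamma}.
\end{equation}
Indeed, the upper bound follows from \eqref{eq:compare} by projecting a minimal geodesic from $o$ to the two factors. The lower bound follows from \eqref{eq:compare} because $\log(r+r_0)$ is $1$-Lipschitz for $h$. The slices through $o$ are closed and noncompact, so \eqref{eq:rho} shows that $\rho_X$ and $\rho_Y$ are unbounded. Each of them therefore takes every value in $[0,\infty)$.

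Now consider the angular map
$$
\theta:M\setminus\{o\}\to T_oM,\qquad\theta(p)=\frac{\exp_o^{-1}(p)}{r(p)} .
$$
By the Rauch comparison theorem, where $r\ge1$ we have
$$
|d\theta(w)|\le\frac{|w|_g}{r_0f(r/r_0)}\le C\,r^{1-\alpha}\,|w|_h .
$$
Define $\beta$ by $1+\beta=(\alpha-1)/(1+\gamma)$. The assumption $\alpha>2+\gamma$ says that $\beta>0$. By \eqref{eq:compare} and \eqref{eq:rho}, there is $T_0>0$ such that
\begin{equation}\label{eq:dtheta}
|d\theta(v,v')|\le C\rho^{-1-\beta}\big(m_X(v)+m_Y(v')\big)\qquad\text{on }\{\rho\ge T_0\}.
\end{equation}

\begin{lemma}\label{lem:limit}
There is a unit vector $\xi\in T_oM$ such that $\theta(p)\to\xi$ as $r(p)\to\infty$.
\end{lemma}

\begin{proof}
Let $T\ge T_0$, and suppose that $\rho_X(x)\ge T$ and $\rho_Y(y)\le2T$. Join $y_0$ to $y$ by a curve of $m_Y$-length at most $3T$, and place this curve in the slice $\{x\}\times Y$. On that whole slice $\rho\ge T$. Integrating \eqref{eq:dtheta} along the curve gives
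\begin{equation}\label{eq:A}
|\theta(x,y)-\theta(x,y_0)|\le CT^{-\beta}\qquad\text{if }\rho_X(x)\ge T,\ \rho_Y(y)\le2T .
\end{equation}
Exchanging the factors,
\begin{equation}\label{eq:B}
|\theta(x,y)-\theta(x_0,y)|\le CT^{-\beta}\qquad\text{if }\rho_Y(y)\ge T,\ \rho_X(x)\le2T .
\end{equation}
Combining the two estimates,
\begin{equation}\label{eq:AB}
|\theta(x,y_0)-\theta(x_0,y)|\le2CT^{-\beta}\qquad\text{if }\rho_X(x),\rho_Y(y)\in[T,2T].
\end{equation}

For large $j$ choose $x_j$ and $y_j$ with $\rho_X(x_j)=\rho_Y(y_j)=2^j$. By \eqref{eq:AB}, both $\theta(x_j,y_0)$ and $\theta(x_{j+1},y_0)$ lie within $2C\,2^{-j\beta}$ of $\theta(x_0,y_j)$. These errors are summable. Hence the sequences $\theta(x_j,y_0)$ and $\theta(x_0,y_j)$ converge to a common limit $\xi$.

Finally let $p=(x,y)$ with $2^j\le\rho(p)\le2^{j+1}$. If $\rho(p)=\rho_X(x)$, then \eqref{eq:A} and \eqref{eq:AB} give $|\theta(p)-\theta(x_0,y_j)|\le3C\,2^{-j\beta}$. Otherwise \eqref{eq:B} and \eqref{eq:AB} give the same bound for $|\theta(p)-\theta(x_j,y_0)|$. By \eqref{eq:rho}, $j\to\infty$ as $r(p)\to\infty$, and the lemma follows.
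\end{proof}

On the ray $t\mapsto\exp_o(-t\xi)$ we have $\theta\equiv-\xi$. This contradicts Lemma \ref{lem:limit} and proves Theorem \ref{thm:decay}.

For part (i) of Corollary \ref{cor:power}, take $\alpha=3+\gamma$. Since $\delta<1$, we can choose $r_0\ge1$ with $Br_0^{2-2\delta}\ge\alpha(\alpha-1)$. Then
$$
B(1+r^2)^{-\delta}\ge B(r+r_0)^{-2\delta}\ge\alpha(\alpha-1)(r+r_0)^{-2},
$$
so Theorem \ref{thm:decay} applies. Part (ii) follows from \eqref{eq:rate} in the Appendix.

\section{Nonpositively curved metrics on the bidisc}

Here we prove Theorem \ref{thm:example}. For a K\"ahler metric $\Rea\,(g_{i\bar j}\,dz^i\otimes d\bar z^j)$ put
$$
S_{i\bar jk\bar l}=\partial_k\partial_{\bar l}g_{i\bar j}-g^{p\bar q}\,\partial_kg_{i\bar q}\,\partial_{\bar l}g_{p\bar j}.
$$
Let $v,w$ be real vectors, and let $V=dz(v)$, $W=dz(w)$. The numerators of the sectional and bisectional curvatures are
\begin{equation}\label{eq:curv}
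\begin{split}
R(v,w,w,v)&=-\tfrac12\,S_{i\bar jk\bar l}\,\Xi^{i\bar j}\,\Xi^{k\bar l},\\
R(v,Jv,Jw,w)&=-2\,S_{i\bar jk\bar l}\,V^i\overline{V^j}\,W^k\overline{W^l},
\end{split}
\end{equation}
where $\Xi$ is the Hermitian matrix $\Xi^{i\bar j}=\sqrt{-1}\,(V^i\overline{W^j}-W^i\overline{V^j})$.

We first regularize $\mu$. Let
$$
\chi(u)=c_0\int_{-\infty}^{\infty}\frac{\mu(|t|/2)}{\cosh((u-t)/2)}\,dt,
$$
with $c_0>0$ chosen so that $\chi\le1$. This function is smooth, even, positive and integrable. Moreover
\begin{equation}\label{eq:chi}
|\chi'|\le\tfrac12\chi,\qquad|\chi''|\le\tfrac14\chi,\qquad\chi(u)\ge c\,\mu(|u|/2).
\end{equation}
The first two bounds hold for the kernel $1/\cosh(u/2)$, and so for $\chi$. For $u\ge1$ the third follows by integrating over $[u-1,u]$ only, and for $|u|\le1$ it follows from positivity. Choose $Q$ with $Q''=-\chi$. The derivatives of $Q$ of orders one to four are bounded. For $Q'$ this uses the integrability of $\mu$.

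Realize the bidisc as $\{(z^1,z^2):a_1>0,\ a_2>0\}$, where $a_i=\Rea z^i$, and let $o=(1,1)$. For small $\epsilon>0$ set
$$
\Phi(a_1,a_2)=-\log a_1-\log a_2+\epsilon\,Q(u),\qquad u=\log(a_1/a_2).
$$
We use $4\Phi$ as K\"ahler potential. Denoting derivatives in $a$ by subscripts, we have $g_{i\bar j}=\Phi_{ij}$ and $4S_{i\bar jk\bar l}=P_{ijkl}$, where
$$
P_{ijkl}=\Phi_{ijkl}-\Phi^{pq}\,\Phi_{ikp}\,\Phi_{jlq}.
$$
Here $(\Phi_{ij})$ is positive definite for small $\epsilon$, by \eqref{eq:jets} below.

\begin{lemma}\label{lem:sym}
The real tensor $P$ is symmetric in all four indices.
\end{lemma}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the inner product $\Phi_{ij}$ on $\mathbb R^2$. Define a symmetric bilinear map $\Gamma$ by $\langle\Gamma(v,w),w'\rangle=\Phi_{ijk}v^iw^jw'^k$. In dimension two, the lemma amounts to
$$
\langle\Gamma(e,e),\Gamma(v,v)\rangle=|\Gamma(e,v)|^2
$$
for one basis $e,v$. Take $e=(a_1,a_2)$. The functions $\Phi_{jk}$ are homogeneous of degree $-2$, so Euler's identity gives $\Gamma(e,w)=-2w$ for all $w$. The right side is then $4|v|^2$. The left side is $-2\langle e,\Gamma(v,v)\rangle=-2\langle\Gamma(e,v),v\rangle=4|v|^2$.
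\end{proof}

From now on we take the components of these tensors in the frame $a_1\partial_1,a_2\partial_2$. Thus $\Phi_{112}$ stands for $a_1^2a_2\,\partial_1^2\partial_2\Phi$, and so on. On functions of $u$, the operators $a_1\partial_1$ and $a_2\partial_2$ act as $d/du$ and $-d/du$. Hence, with constants depending only on $\mu$,
\begin{equation}\label{eq:jets}
\begin{gathered}
\Phi_{ii}=1+O(\epsilon),\qquad\Phi_{iii}=-2+O(\epsilon),\qquad\Phi_{iiii}=6+O(\epsilon),\\
\Phi_{12}=\epsilon\chi,\qquad\Phi_{1122}=\epsilon(\chi-\chi'').
\end{gathered}
\end{equation}
Every mixed derivative of order at most four is $\epsilon$ times a linear combination of $\chi,\chi',\chi''$, and so is $O(\epsilon\chi)$ by \eqref{eq:chi}.

For small $\epsilon$ it follows that $\frac12g_0\le g\le2g_0$, where $g_0=\sum a_i^{-2}|dz^i|^2$ is the product of the Poincar\'e metrics. So $g$ is complete, and $|u|\le2r$. It also follows that
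$$
P_{iiii}=2+O(\epsilon),\qquad P_{1112},\,P_{1222}=O(\epsilon\chi),\qquad P_{1122}=\epsilon(\chi-\chi'')+O(\epsilon^2\chi^2).
$$
In particular the curvature is bounded, and $\frac12\epsilon\chi\le P_{1122}\le2\epsilon\chi$ for small $\epsilon$. For a real symmetric matrix $\sigma$, Lemma \ref{lem:sym} gives
\begin{align*}
P_{ijkl}\,\sigma_{ij}\sigma_{kl}&=P_{1111}\sigma_{11}^2+P_{2222}\sigma_{22}^2+2P_{1122}\sigma_{11}\sigma_{22}+4P_{1122}\sigma_{12}^2\\
&\qquad+4\sigma_{12}\,(P_{1112}\sigma_{11}+P_{1222}\sigma_{22}).
\end{align*}
The last term is at most $\epsilon\chi\sigma_{12}^2+C\epsilon(\sigma_{11}^2+\sigma_{22}^2)$ in absolute value. Fixing $\epsilon$ small enough, we obtain
\begin{equation}\label{eq:pos}
P_{ijkl}\,\sigma_{ij}\sigma_{kl}\ge\sigma_{11}^2+\sigma_{22}^2+\epsilon\chi\,\sigma_{12}^2\ge\tfrac12\epsilon\chi\,|\sigma|^2 .
\end{equation}

Since $P$ is totally symmetric, only the real symmetric part of $\Xi$ contributes to the first line of \eqref{eq:curv}. Thus \eqref{eq:pos} gives $K\le0$. For the second line, let $\tau_{ik}=\frac12(V^iW^k+V^kW^i)$, so that $|\tau|^2\ge\frac12|V|^2|W|^2$. Applying \eqref{eq:pos} to the real and imaginary parts of $\tau$, we find
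$$
P_{ijkl}\,V^i\overline{V^j}\,W^k\overline{W^l}=P_{ikjl}\,\tau_{ik}\overline{\tau_{jl}}\ge\tfrac14\epsilon\chi\,|V|^2|W|^2 .
$$
Hence $\Bis\le-c\,\chi(u)$. By \eqref{eq:chi} and $|u|\le2r$, we have $\chi(u)\ge c\,\mu(r)$. This proves Theorem \ref{thm:example}.

\section{A Schwarz lemma for the maximum norm}

We first prove Theorem \ref{thm:schwarz}. As in \cite{Ni}, we differentiate only in the direction of greatest stretching, so that only holomorphic sectional curvatures appear. The maximum norm is not smooth. We deal with this by choosing a test disc along which all $k$ speeds have the same upper bound to second order.

For a holomorphic disc $\phi(\zeta)$ write $\phi'=d\phi(\partial/\partial\Rea\zeta)$, and let $\Delta$ be the Euclidean Laplacian in $\zeta$. Where $\phi'\ne0$, the induced metric has Gauss curvature $-\Delta\log|\phi'|^2/(2|\phi'|^2)$. By the Gauss equation this is at most $H(\phi')$, with equality where the second fundamental form vanishes.

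\begin{lemma}\label{lem:disc}
Let $w$ be a unit tangent vector of a K\"ahler manifold. There is a germ of a holomorphic disc $\phi$ with $\phi'(0)=w$ and
$$
\log|\phi'(\zeta)|^2=-\tfrac12H(w)\,|\zeta|^2+O(|\zeta|^3).
$$
\end{lemma}

\begin{proof}
Take the line in the direction $w$ in holomorphic normal coordinates. Its second fundamental form vanishes at the origin. So the expansion holds up to a term $\Rea(a\zeta+b\zeta^2)$. This term disappears in the parameter $\int_0^\zeta e^{(at+bt^2)/2}\,dt$.
\end{proof}

Give $M=M_1\times\cdots\times M_k$ the product metric, and define the continuous function
$$
\Lambda(p)=\max\left\{|dF_p(w_1,\dots,w_k)|^2:\ |w_i|\le1\text{ for all }i\right\}.
$$
Fix $o\in M$ with $\Lambda(o)>0$. We must show that $\kappa\Lambda(o)\le1$. Let $\eta$ be a smooth nonincreasing function, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, with $(\eta')^2\le C\eta$. For $L\ge2$ put $\varphi=\eta(r/L)$. Then $\varphi\Lambda$ has a positive maximum at some point $p$.

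If $p$ is in the cut locus of $o$, we use Calabi's trick and replace $r$ near $p$ by a smooth upper support function. This keeps $p$ a local maximum. The sectional curvature of $M$ is bounded below, so the Hessian comparison theorem gives
\begin{equation}\label{eq:cutoff}
\Hess\log\varphi\ge-\frac{C}{L\varphi}\,g\qquad\text{at }p,
\end{equation}
with $C$ independent of $L$.

Choose $w=(w_1,\dots,w_k)$ with $|dF_p(w)|^2=\Lambda(p)$. A continuous convex function on a product of closed balls attains its maximum at an extreme point. So we may take $|w_i|=1$ for all $i$. Let $\phi_i$ be the disc given by Lemma \ref{lem:disc} for $w_i$, and let $\phi=(\phi_1,\dots,\phi_k)$. Since $H(w_i)\ge-1$,
$$
|(F\circ\phi)'|^2\le(\Lambda\circ\phi)\,\max_i|\phi_i'|^2\le(\Lambda\circ\phi)\,\exp\left(\tfrac12|\zeta|^2+O(|\zeta|^3)\right),
$$
with equality at $\zeta=0$. Therefore the function
$$
U(\zeta)=\log(\varphi\circ\phi)+\log|(F\circ\phi)'|^2-\tfrac12|\zeta|^2,
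$$
which is smooth near $0$, satisfies $U(\zeta)\le U(0)+O(|\zeta|^3)$. Hence $\Delta U(0)\le0$. On the other hand, the Gauss equation in $N$ gives $\Delta\log|(F\circ\phi)'|^2\ge2\kappa\Lambda(p)$ at $0$. Also $\Delta\log(\varphi\circ\phi)=\mathcal L\log\varphi\,(w)$ at $0$, and $|w|^2=k$. By \eqref{eq:cutoff},
$$
0\ge-\frac{2kC}{L\varphi(p)}+2\kappa\Lambda(p)-2 .
$$
Thus $\kappa\Lambda(o)\le\kappa\varphi(p)\Lambda(p)\le1+kC/L$. Letting $L\to\infty$ proves Theorem \ref{thm:schwarz}.

\medskip

We now prove Theorem \ref{thm:pinch}. Let $M=X_1\times\cdots\times X_k$, with the given metric $g$ and with projections $\pi_i$. Since $H$ is bounded, polarization shows that the whole curvature tensor of $g$ is bounded. So Theorem \ref{thm:schwarz} applies, with $M_1=\cdots=M_k=N=(M,g)$, to the holomorphic map
$$
F:M^k\to M,\qquad F(p_1,\dots,p_k)=(\pi_1(p_1),\dots,\pi_k(p_k)).
$$
Fix $p\in M$ and regard $T_pM$ as a complex vector space. For each $j$ let $v_j\in T_pM$ be a unit vector tangent to the $j$-th factor. At the point $(p,\dots,p)$ we have $dF(t_1v_1,\dots,t_kv_k)=\sum t_jv_j$. Hence
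\begin{equation}\label{eq:phases}
\Big|\sum_{j=1}^kt_jv_j\Big|^2\le\frac1\kappa\qquad\text{whenever }|t_1|=\cdots=|t_k|=1 .
\end{equation}
The mean of the left side over the torus is $k$. This proves $\kappa\le\frac1k$.

Suppose that $\kappa=\frac1k$. Then the left side of \eqref{eq:phases} never exceeds its mean, so it is constant. Its Fourier coefficients $g(v_i,\bar v_j)$, $i\ne j$, must vanish. Thus the factors are mutually orthogonal at every point. Take product coordinates, with $z^a,z^b$ belonging to one factor and $z^c$ to another. The K\"ahler condition gives $\partial_cg_{a\bar b}=\partial_ag_{c\bar b}=0$, and likewise $\partial_{\bar c}g_{a\bar b}=0$. So $g$ is a product metric, and its factors are complete. For unit vectors $v_j$ as above,
$$
-\frac1k\ge H(v_1+\cdots+v_k)=\frac1{k^2}\sum_{j=1}^kH(v_j)\ge-\frac1k .
$$
Hence $H(v_j)=-1$ for every $j$. This completes the proof of Theorem \ref{thm:pinch}.

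\medskip

For bounded symmetric domains the number of factors is replaced by the rank. The rank enters in the same way as in Kor\'anyi's Schwarz lemma for the Bergman metric \cite{Kor}. Only the case $k=1$ of Theorem \ref{thm:schwarz}, that is \cite{CCL, Ni}, is needed here.

\begin{corollary}\label{cor:bsd}
Let $g$ be a complete K\"ahler metric with $-1\le H\le-\kappa<0$ on an irreducible bounded symmetric domain $\Omega$ of rank $\ell$. Then $\kappa\le\frac1\ell$. If $\kappa=\frac1\ell$, then $g$ is a constant multiple of the Bergman metric.
\end{corollary}

\begin{proof}
We use the following standard facts about the Harish-Chandra realization $\Omega\subset\mathbb C^n$ (see \cite{Mok}). The isotropy group $\mathcal K$ of $0$ acts linearly and irreducibly. For a suitable $\mathcal K$-invariant Hermitian product $\langle\cdot,\cdot\rangle$, there are orthonormal vectors $e_1,\dots,e_\ell$ such that $\Omega$ contains the polydisc $\{\sum t_je_j:|t_j|<1\}$, and $|\langle z,e_1\rangle|<1$ on $\Omega$.

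Give the unit disc the metric $4|d\zeta|^2/(1-|\zeta|^2)^2$ of curvature $-1$. Let $e=\sum e_j$ and $U\in\mathcal K$. The Schwarz lemma for the maps $z\mapsto\langle z,Ue_1\rangle$ and $\zeta\mapsto\zeta\,Ue$ gives, at the origin,
\begin{equation}\label{eq:bsd}
4|\langle v,Ue_1\rangle|^2\le|v|_g^2\quad\text{for all }v,\qquad\quad|Ue|_g^2\le\frac4\kappa .
\end{equation}
By Schur's lemma, the mean of $|Uv|_g^2$ over $\mathcal K$ equals $\lambda\langle v,v\rangle$ for some $\lambda$ independent of $v$. Take $v=Ue_1$ in \eqref{eq:bsd} and average both inequalities. We get $\lambda\ge4$ and $\ell\lambda\le4/\kappa$, so $\kappa\le\frac1\ell$.

If equality holds, then $\lambda=4$, and so $|Ue_1|_g^2=4$ for all $U$. Thus $Ue_1$ is a null vector of the nonnegative Hermitian form $|v|_g^2-4|\langle v,Ue_1\rangle|^2$, and therefore lies in its kernel. This says that $g(v,\overline{Ue_1})=4\langle v,Ue_1\rangle$ for all $v$. The vectors $Ue_1$ span $\mathbb C^n$, so $g=4\langle\cdot,\cdot\rangle$ at $0$. The same holds for the pull-back of $g$ by any automorphism of $\Omega$. Since $\Omega$ is homogeneous, $g$ is a constant multiple of the Bergman metric.
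\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Complete K\"ahler metrics of negative sectional curvature on $\mathbb C^n$ were constructed by Seshadri \cite{Ses}. The decay of their bisectional curvature is recorded in \cite[Remark 3.1]{TY}. Corollary \ref{cor:power}(ii) needs the same rate for the real sectional curvature, so we include the computation.

On $\mathbb C^2$ let $g_{i\bar j}=\partial_i\partial_{\bar j}e^{|z|^2}$. By unitary invariance it suffices to compute at $z=(\sqrt q,0)$. There $g$ is diagonal, with $g_{1\bar1}=(1+q)e^q$ and $g_{2\bar2}=e^q$. Put $b=e^{-q}/(1+q)$. In the normalized coordinate frame, the nonzero components of $S$ are, up to the K\"ahler symmetries,
$$
S_{1\bar11\bar1}=b\left(1+\frac1{(1+q)^2}\right),\qquad S_{1\bar12\bar2}=b,\qquad S_{2\bar22\bar2}=2b(1+q).
$$
So the curvature is bounded. For every Hermitian matrix $\Xi$,
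$$
S_{i\bar jk\bar l}\,\Xi^{i\bar j}\,\Xi^{k\bar l}\ge b\left((\Xi^{1\bar1}+\Xi^{2\bar2})^2+(\Xi^{2\bar2})^2+2|\Xi^{1\bar2}|^2\right)\ge\frac b3\,|\Xi|^2 .
$$
If $v,w$ are orthonormal, the matrix in \eqref{eq:curv} has $|\Xi|^2\ge2$. Hence $K\le-b/3$. The distance from the origin is
$$
r=\int_0^{\sqrt q}\sqrt{1+t^2}\;e^{t^2/2}\,dt\ge e^{q/2}-1 .
$$
Thus $g$ is complete, and
\begin{equation}\label{eq:rate}
K\le-\frac1{3(1+r)^2\big(1+2\log(1+r)\big)} .
\end{equation}

\end{document}
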